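\documentclass{revtex4}
\usepackage{amsmath}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\bb}{\bar\beta}

\title{Smuon Pair Production at Threshold: Coulomb and Non-Resonant Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A threshold measurement of the smuon mass relies on the shape of the
excitation curve. We show that the off-shell P-wave Coulomb factor used for this
purpose is incorrect at first order, and replace it by an all-order factor.
Combining it with the gauge invariant non-resonant terms, we obtain the curve
through order $\delta^{5/2}$, where $\delta\sim\beta^2\sim\alpha\sim\Gamma/m$. This
is two orders in the velocity beyond the previous accuracy. The result holds for a
bino of any mass below the smuon mass, up to one energy-independent constant, which
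we calculate for small mass differences.
\end{abstract}

\maketitle

A threshold scan determines a slepton mass only as well as the excitation curve is
known. The standard prediction~\cite{fm,fmz,fvz} multiplies the tree-level
four-fermion cross-section, evaluated with a complex slepton mass, by a one-photon
Coulomb factor. Going further is harder for smuons than for $W$ bosons or top quarks,
because they are produced in a P-wave. The P-wave Coulomb Green function is
known~\cite{bfk,bpr}, but for unstable particles its imaginary part diverges already
at leading order~\cite{hoang,bpr}. It has a meaning only together with non-resonant
production, which is formally the larger contribution. In this note we carry out
this combination, to our knowledge for the first time for a scalar pair.

\medskip

Consider a right-chiral smuon which decays only into a muon and a pure bino. The
signal is $e^+e^-\to\mu^+\mu^-\tilde\chi^0_1\tilde\chi^0_1$ through the gauge
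invariant set of doubly and singly resonant s-channel $\gamma/Z$ graphs, with its
radiative corrections. Selectron exchange forms a separate set, which we omit; it
decouples for heavy selectrons. We sum over photons, apply no cuts, and give the
cross-section before convolution with initial state radiation and beamstrahlung. We
write it as $\sigma=\sigma_0R$, where $\sigma_0\beta^3$ is the Born cross-section for
stable smuons of velocity $\beta$.

We set the smuon pole mass to one, denote the physical width by $\Gamma$, and define
\begin{gather}
E=\sqrt s-2,\qquad \kappa=\sqrt{-E-i\Gamma},\qquad \lambda=\frac{\alpha}{2\kappa},
\qquad \beta_M=\sqrt{1-4(1-i\Gamma)/s},\nonumber\\
x=m_{\tilde\chi}^2,\qquad d=1-x,\qquad \eta=\frac{1-x}{1+x},\qquad
\rho=1-m_{\tilde\chi},
\end{gather}
with $\re\kappa>0$ and $\im\beta_M>0$. Counting $E\sim\Gamma\sim\alpha\sim\delta$ at
fixed $x$, our result is
\be
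R=\re\!\left[(1+h+ic\,\Gamma)\,\beta_M^3\right]+\im C
+\Gamma\,(a_0+a_1E+\alpha\,b)+O(\delta^3),
\label{main}
\ee
where error terms are understood up to logarithms, and
\begin{align}
C&=-\frac34\alpha^2\kappa+\alpha\Big(\kappa^2-\frac{\alpha^2}{4}\Big)
\big[\ln2\kappa+\psi(2-\lambda)+\gamma_E\big],\label{C}\\
c&=-\frac2\eta-\frac{2\eta}{3},\label{c}\\
b&=\frac12\ln\rho+\frac34+\frac{16\sqrt\rho}{15\pi}
\left[\frac h\alpha+\pi+\frac1\pi\Big(\frac{47}{20}-3\ln2\Big)\right]+O(\rho).
\label{b}
\end{align}
The coefficients $a_0$ and $a_1$ are given for all $x$ in Eq.~(\ref{a01}). The real
number $h$ is an input. It is defined by the threshold expansion
$R=\beta^3[1+\pi\alpha/2\beta+h+O(\beta)]$ of the on-shell one-loop cross-section,
which was calculated in Ref.~\cite{fvz}. Final-state photons contribute
$-2\alpha/\pi$ to it~\cite{schwinger}. Only $b$ is restricted to small $\rho$, and it
does not affect the energy dependence.

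The form of Eq.~(\ref{main}) follows from unstable-particle effective
theory~\cite{eft}. There the inclusive cross-section is a sum of two parts. The
resonant part is built from non-relativistic fields of complex mass, with a
production vertex matched on shell. Only those absorptive parts of this vertex which
belong to the signal final state are kept~\cite{hr}. The non-resonant part is a power
series in $E$ and the couplings, calculated without resumming the width.

The resonant part starts at $\beta^3\sim\delta^{3/2}$. A Coulomb photon costs
$\delta^{1/2}$, and a vertex or relativistic correction costs $\delta$. Through
$\delta^{5/2}$ we therefore need the relativistic free loop $\beta_M^3$ with its
complex one-loop vertex factor, and up to two Coulomb photons in the non-relativistic
limit. Vacuum polarization in the potential, and vertex corrections combined with a
Coulomb photon, start at $\delta^3$. Photons of energy $\delta$ couple to the neutral
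pair only through its dipole moment and enter later still. This is the inclusive
cancellation of non-factorizable corrections~\cite{nf}. The non-resonant part consists
of terms proportional to $\Gamma$, $\Gamma E$, $\alpha\Gamma$ and $\Gamma^2$. We collect
the last two, which include the interference of the identical binos, in $b$. It
remains to calculate the coefficients.

\medskip

We begin with the Coulomb interaction, for any orbital angular momentum $l$, using
the Green function method of Fadin and Khoze~\cite{fk}. A pair created at a point has
the radial wave function $\phi_l(r)/r$, where $\phi_l$ is the decaying solution of
\be
-\phi_l''+\left[\frac{l(l+1)}{r^2}-\frac\alpha r+\kappa^2\right]\phi_l=0,
\label{schr}
\ee
normalized at $r\to0$ like the free solution. It is a Whittaker function~\cite{dlmf},
\be
\phi_l\propto r^{l+1}\int_1^\infty dz\,(z^2-1)^l\,\zeta^\lambda\,e^{-\kappa rz},
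\qquad \zeta=\frac{z+1}{z-1}.
\ee
Small $r$ probes large $z$, so the normalization constant does not depend on
$\lambda$. We transform to the slepton momentum $p$ with
$\int_0^\infty dr\,r^{l+2}j_l(pr)e^{-ar}\propto a\,p^l/(p^2+a^2)^{l+2}$. The ratio of
the amplitude to the free one is then
\be
f_l=\int_1^\infty dz\,\zeta^\lambda\,\partial_zX^{l+1}
=1+2\lambda\int_1^\infty\frac{dz}{z^2-1}\,\zeta^\lambda X^{l+1},
\qquad X=\frac{\kappa^2(z^2-1)}{p^2+\kappa^2z^2},
\label{fl}
\ee
continued analytically if $\re\lambda\ge l+1$. To all orders, Coulomb exchange thus
multiplies the doubly resonant cross-section by $|f_l|^2$. Selectron pairs in
$e^-e^-$ collisions repel each other, and require $l=0$ and $\alpha\to-\alpha$.

For smuons the first-order term is
\be
f_1=1+\alpha\left[\frac{p^2-\kappa^2}{2p^3}\,\theta+\frac{\kappa}{2p^2}\right]
+O(\alpha^2),\qquad \theta=\arctan\frac p\kappa .
\label{f1}
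\ee
Let us compare this with the P-wave correction in Eq.~(2) of Ref.~\cite{fm}, which is
also Eq.~(15) of Ref.~\cite{fmz} and Eq.~(41) of Ref.~\cite{fvz}. Near threshold the two
velocities used there are $p$ and $i\kappa$. Since
$2\,\re\theta=\pi/2-\arctan[(|\kappa|^2-p^2)/(2p\,\re\kappa)]$, that correction equals
$\alpha(p^2+E)\,\re\theta/p^3$. It differs from $2\,\re(f_1-1)$ by the omission of
\be
\alpha\left[\frac{\re\kappa}{p^2}-\frac{\Gamma\,\im\theta}{p^3}\right].
\label{miss}
\ee
As a result it has a spurious $1/p^2$ pole at $p\to0$, where the true correction has
the finite limit $\frac43\alpha\,\re(1/\kappa)$.

Integrating the two Breit--Wigner functions at fixed $p$ gives the resonant
cross-section
\be
J(\Lambda)=\frac{2\Gamma}{\pi}\int_0^\Lambda dp\,\frac{p^4\,|f_1|^2}{|p^2+\kappa^2|^2},
\qquad |\kappa|\ll\Lambda\ll\rho .
\label{J}
\ee
To integrate the omitted term (\ref{miss}) with this weight, we use
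$\Gamma/|p^2+\kappa^2|^2=\im(p^2+\kappa^2)^{-1}$ and, for large $\Lambda$,
\be
\int_0^\infty\frac{p^2\,dp}{|p^2+\kappa^2|^2}=\frac{\pi}{4\,\re\kappa},\qquad
\int_0^\Lambda dp\,\frac{p\arctan(p/a)}{p^2+a'^2}=\frac\pi2\ln\frac{\Lambda}{a+a'} .
\label{ints}
\ee
The amount missing from the earlier prediction is
\be
\Delta R=\frac{\alpha\Gamma}{2}\left[1+\ln\frac{\re\kappa}{|\kappa|}\right].
\label{err}
\ee
This is of order $\delta^2$, like the Coulomb correction itself, and it depends on
the energy. For $E\gg\Gamma$ it becomes $\frac12\alpha\Gamma[1-\ln(2E/\Gamma)]$. The
earlier prediction therefore contains a term $\alpha\Gamma\ln\Gamma$ above threshold,
which is absent from Eq.~(\ref{main}).

We now evaluate $J$ to all orders. By Parseval's theorem it is a regulated form of
$\Gamma\int dr\,|\phi_1|^2$, with $\phi_1=\kappa\,(1-\lambda)!\,W_{\lambda,3/2}(2\kappa r)$.
The small-$r$ series of this function~\cite{dlmf} reads
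\begin{gather}
\phi_1=\frac1r+\frac\alpha2+\Big(\frac{\alpha^2}{4}-\frac{\kappa^2}{2}\Big)r
+\frac{r^2}{3}\left[g+\alpha\Big(\kappa^2-\frac{\alpha^2}4\Big)\ln r\right]+\dots,
\nonumber\\
g=\kappa^3+C-\frac34\alpha\kappa^2
+\alpha\Big(\kappa^2-\frac{\alpha^2}4\Big)\Big(\gamma_E-\frac{11}6\Big).
\end{gather}
Equation~(\ref{schr}) implies $[\im(\phi_1^*\phi_1')]'=-\Gamma|\phi_1|^2$, so that
\be
\Gamma\int_\epsilon^\infty dr\,|\phi_1|^2=\im(\phi_1^*\phi_1')\big|_{r=\epsilon}
=\frac\Gamma\epsilon-\alpha\Gamma\Big(\ln\epsilon+\frac1{12}\Big)+\im g+o(1).
\ee
Trading the cut-off $\epsilon$ for $\Lambda$ changes only terms fixed by the singular
part $1/r^2+\alpha/r$ of $|\phi_1|^2$. Hence, up to inverse powers of $\Lambda$,
\be
J=\im(\kappa^3+C)+\frac2\pi\,\Gamma\Lambda+\alpha\Gamma\,(\ln\Lambda+n),
\label{Jres}
\ee
where $n$ is a pure number. We fix it from the term of order $\alpha\Gamma$ below
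threshold, where $\kappa$ may be taken real in the integrand. Equations~(\ref{f1})
and (\ref{J}) give
\be
\frac{2\alpha\Gamma}{\pi}\int_0^{\arctan(\Lambda/\kappa)}\!d\theta\,
\big(\theta\tan\theta-\theta\sin2\theta+\sin^2\theta\big)
=\alpha\Gamma\ln\frac{\Lambda}{2\kappa},
\ee
while $\im C=-\alpha\Gamma(\ln2\kappa+\frac32)$ at this order. Thus $n=3/2$.

The dependence on $\Lambda$ cancels against the non-resonant region $p>\Lambda$, and
$\im\kappa^3$ is the leading term of $\re\beta_M^3$. This establishes
Eq.~(\ref{C}). As a check, the $\overline{\rm MS}$ Green function in Eq.~(3.3) of
Ref.~\cite{bpr}, with $C_F\alpha_s\to\alpha$ and subtraction scale $\mu_w$, gives
$4\pi\,\im G^P_0=\im(\kappa^3+C)+\alpha\Gamma(\ln\mu_w+2)$, in agreement with
Eq.~(\ref{Jres}).

\medskip

The coefficients $c$, $a_0$ and $a_1$ require the singly resonant graphs. They are
implicit in the numerical tree-level results of Refs.~\cite{fm,fmz}, but we need them
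separately in order to add the corrections without double counting. We extract them
from the cross-section of order $\Gamma$ just below threshold, where one smuon is on
shell. The analogous non-resonant terms for top quarks were found in
Ref.~\cite{bjr}.

The photon and the $Z$ couple to the same current, which produces
$\tilde\mu^+(k)\,\mu^-(q_1)\,\tilde\chi^0_1(q_2)$ with the amplitude
\be
{\cal M}^\nu=y\,\bar u(q_1)\left[\frac{(P-k)^\nu}{t-1}
-\frac{\gamma^\nu\,\gamma\!\cdot\!Q}{u}\right]P_L\,v(q_2).
\ee
Here $P=q_1+q_2$, $Q=k+q_2$, $t=P^2\equiv1-\tau$ and $u=Q^2$, and the Yukawa coupling
obeys $\Gamma=y^2d^2/16\pi$. The two terms cancel on contraction with $(P+k)_\nu$, as
gauge invariance requires. With $N=d^2+xs-d\tau$, the spin sum is
\be
-\frac{{\cal M}\cdot{\cal M}^*}{y^2}=\frac{(s-2t-2)(t-x)}{(t-1)^2}
+\frac{2u(t+x)-4N}{u(t-1)}+\frac{2(s-u)(u-d)-2u(t-x)}{u^2}.
\label{S}
\ee
In our normalization $R=-(8\pi/s)\int d\Phi\,{\cal M}\cdot{\cal M}^*$, and the
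three-body phase space is $d\Phi=dt\,du/(128\pi^3s)$. The limits on $u$ are
\be
u_\pm=s-\frac{(d-\tau)(s-\tau\mp Y)}{2(1-\tau)},\qquad Y^2=s(s-4+2\tau)+\tau^2,
\ee
and satisfy $u_+u_-=sN/t$. Integrating over $u$ and adding the charge conjugate
process, we find
\begin{gather}
R=\frac{2\Gamma}{\pi d^2s^2}\int_{\tau_0}^dd\tau\,F(\tau,s),\label{R3}\\
F=(d-\tau)\,Y\left\{\frac1{1-\tau}\left[\frac{(s-4)d}{\tau^2}
-\frac{s-4+4x}{\tau}-2\right]-\frac{2d}N\right\}
+2\left[\frac{2(d^2+xs)}{\tau}+s+\tau-2d\right]\ln\frac{u_+}{u_-},\nonumber
\end{gather}
where $\tau_0>0$ is the zero of $Y$, which tends to $0$ as $s\to4$.

The ratio $F/Y$ is meromorphic near $\tau=0$. We write Eq.~(\ref{R3}) as one half of a
loop which starts and ends at $\tau=d$ and encircles $\tau_0$, and enlarge the loop to
a fixed contour which also encloses $\tau=0$. The integral over the fixed contour is
analytic in $s$ at threshold, and is the non-resonant part. Its Taylor coefficients
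are
\be
a_0=\frac1{8\pi d^2}\int_0^dd\tau\,F(\tau,4),\qquad
a_1=\frac{8}{\pi d^2}\;{\rm f.p.}\!\int_0^dd\tau\,
\frac{\partial}{\partial s}\frac{F}{s^2}\bigg|_{s=4}.
\label{a01}
\ee
The first integral converges. In the second, the finite part means that the one
non-integrable term, $\frac{3\sqrt2}{16}d^2\tau^{-3/2}$, is integrated with the rule
$\int_0^d d\tau\,\tau^{-3/2}=-2/\sqrt d$.

The pole crossed at $\tau=0$ gives the resonant part. With $\bb^2=4/s-1$ we have
\begin{gather}
\frac FY=\frac{(s-4)d^2}{\tau^2}+\frac K\tau+\dots,\qquad
K=2d^2+d(1+x)\big[4-s+2(B-1)\big],\nonumber\\
B=(1+\eta^2\bb^2)\,\frac{\arctan\eta\bb}{\eta\bb}=1+\frac23\eta^2\bb^2+\dots
\end{gather}
A term $Y/(\tau-a)$ contributes $-\pi\sqrt{-Y^2(a)}$ to the integral, and the double
pole follows by differentiating in $a$. At $a=0$ the square root equals $s\bb$ and
its derivative is $-1/\bb$. The pole therefore contributes
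\be
-\frac{2\Gamma\bb}{d^2s}\,(d^2+K)
=-\frac{6\Gamma\bb}{s}-2\Gamma\bb^3\Big(\frac1\eta+\frac\eta3\Big)+O(\Gamma\bb^5)
\ee
to $R$. In the same region the first term of Eq.~(\ref{main}) is
$-6\Gamma\bb/s+c\,\Gamma\bb^3$ at order $\Gamma$. The leading terms agree, which checks
the normalization, and the next ones give Eq.~(\ref{c}).

\medskip

Finally we calculate $b$ for $\rho\ll1$, using the expansion introduced for top
quarks by Penin and Piclum~\cite{pp}. In this limit
$F\to2(d-\tau)^2(s-4+2\tau)^{3/2}/\tau^2$, so that $a_0\to16\sqrt\rho/15\pi$ and
$a_1\to-8/(\pi\sqrt\rho)$. At threshold $\tau=2p^2$, and Eq.~(\ref{R3}) becomes
$(2\Gamma/\pi)\int dp\,(\omega/\rho)^2$, where $\omega=\rho-p^2$ is the muon energy. The
smuons are thus still slow, with $p\sim\sqrt\rho$. The leading amplitude is odd in
${\bf p}$. The singly resonant one is smaller by $\sqrt\rho$ and even in ${\bf p}$, so
it matters only at relative order $\rho$. The one-loop corrections separate into the
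following momentum regions.

(i) Coulomb exchange between the smuons gives the factor $1+\pi\alpha/2p$, by
Eq.~(\ref{f1}) with $p\gg|\kappa|$.

(ii) Hard loops give $1+h$ at the production vertex. At the decay vertex they are
absorbed in $\Gamma$.

(iii) Photons of energy $\rho$ cannot resolve a pair of size $\rho^{-1/2}$. They see no
charge before the decay, and after it they see a muon and a static antismuon created
at one point. The rate is then the spectral density of a heavy-light current, whereas
$\Gamma$ is the decay rate of an isolated heavy particle. These are proportional to
\be
\omega^2\Big\{1+\frac\alpha\pi\Big[A+\frac{\pi^2}3-\frac32\ln\omega\Big]\Big\}
\quad\mbox{and}\quad
\rho^2\Big\{1+\frac\alpha\pi\Big[A-\frac{2\pi^2}3-\frac32\ln\rho\Big]\Big\},
\ee
respectively, by Eqs.~(4.7) and (4.5) of Ref.~\cite{pp} with $C_F\alpha_s\to\alpha$. The
spin of the heavy particle affects only the common constant $A$, which cancels in the
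ratio. The remaining term $\pi\alpha$ is the Fermi factor of the muon in the field of
the antismuon.

(iv) After the decay, a spatial momentum $|{\bf q}|\sim\sqrt\rho$ can be exchanged by a
photon between the muon and the antismuon, or by a muon between the bino and the
antismuon. Each graph has one muon propagator, which at leading power is odd in
${\bf q}$. The amplitude is then even in ${\bf p}$, and its interference with the tree
amplitude integrates to zero. Loops in which all four components are of order
$\sqrt\rho$ are scaleless. Further self-energy insertions are of relative order
$\Gamma/\rho\sim\alpha\rho$.

(v) For $p\sim\rho$ the decay products resolve the pair, and there are other
corrections of relative order $\alpha$. Ruiz-Femen\'{\i}a~\cite{rf} showed that this
region contributes at leading power to S-wave top production, where the tree-level
weight is $dp/p^2$. For a P-wave the weight is $dp$, so the region contributes only
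$O(\alpha\Gamma\rho)$.

The region $p>\Lambda$ therefore gives
\be
\frac{2\Gamma}\pi\int_\Lambda^{\sqrt\rho}dp\,\Big(1-\frac{p^2}\rho\Big)^2
\left[1+\frac{\pi\alpha}{2p}+h+\pi\alpha
-\frac{3\alpha}{2\pi}\ln\Big(1-\frac{p^2}\rho\Big)\right].
\ee
The integrals needed are
\be
\int_0^1\!dz\,(1-z^2)^2=\frac8{15},\qquad
\int_0^1\!\frac{dz}z\big[(1-z^2)^2-1\big]=-\frac34,\qquad
\int_0^1\!dz\,(1-z^2)^2\ln(1-z^2)=\frac8{15}\Big(2\ln2-\frac{47}{30}\Big).
\ee
On adding Eq.~(\ref{Jres}) with $n=3/2$, both the linear and the logarithmic
dependence on $\Lambda$ cancel, and we obtain Eq.~(\ref{b}). Its first two terms fix
the scale left free in Ref.~\cite{bpr} to $\mu_w=e^{-5/4}\sqrt\rho$. The same value
was found in Ref.~\cite{pp} for a relativistic correction to S-wave top production.

\medskip

In summary, Eq.~(\ref{main}) gives the energy dependence of the smuon threshold
cross-section through order $\delta^{5/2}$. The earlier prediction is correct only
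through $\delta^{3/2}$, because of the error (\ref{err}). For a small smuon--bino mass
difference the finite-width ambiguity of the P-wave cross-section is removed as well.
For a large mass difference $b$ remains uncalculated, but it drops out when a flat
background is fitted, as proposed in Ref.~\cite{fm}. The effect of cuts has not been
treated here.

The new Coulomb terms are small compared with the accuracy of about $100$~MeV quoted
in Ref.~\cite{fmz}. For a smuon of mass $184$~GeV and width $0.62$~GeV, at $5$~GeV
above threshold, Eq.~(\ref{err}) is equivalent to a mass shift of
$|\Delta R|/(3\sqrt E)\approx9$~MeV. Two-photon exchange is equivalent to
$(\frac1{12}+\frac{\pi^2}{36})\alpha^2\approx4$~MeV. The higher terms in $C$ become
necessary close to threshold when $\Gamma$ falls to about $\alpha^2$, which for a bino
happens at $\rho\approx0.05$.

\begin{thebibliography}{99}
\bibitem{fm} A.~Freitas and D.~J.~Miller, hep-ph/0111430.
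\bibitem{fmz} A.~Freitas, D.~J.~Miller and P.~M.~Zerwas, Eur.\ Phys.\ J.\ C {\bf 21}
(2001) 361, hep-ph/0106198.
\bibitem{fvz} A.~Freitas, A.~von Manteuffel and P.~M.~Zerwas, Eur.\ Phys.\ J.\ C
{\bf 34} (2004) 487, hep-ph/0310182.
\bibitem{bfk} I.~I.~Bigi, V.~S.~Fadin and V.~A.~Khoze, Nucl.\ Phys.\ B {\bf 377}
(1992) 461.
\bibitem{bpr} M.~Beneke, J.~Piclum and T.~Rauh, Nucl.\ Phys.\ B {\bf 880} (2014) 414,
arXiv:1312.4792.
\bibitem{hoang} A.~H.~Hoang, hep-ph/0604185, Sec.~5.
\bibitem{schwinger} J.~Schwinger, {\it Particles, Sources, and Fields}, Vol.~III
(Addison-Wesley, 1989).
\bibitem{eft} M.~Beneke, P.~Falgari, C.~Schwinn, A.~Signer and G.~Zanderighi, Nucl.\
Phys.\ B {\bf 792} (2008) 89, arXiv:0707.0773, Sec.~2.
\bibitem{hr} A.~H.~Hoang and C.~J.~Rei{\ss}er, Phys.\ Rev.\ D {\bf 71} (2005) 074022.
\bibitem{nf} V.~S.~Fadin, V.~A.~Khoze and A.~D.~Martin, Phys.\ Rev.\ D {\bf 49} (1994)
2247; K.~Melnikov and O.~I.~Yakovlev, Phys.\ Lett.\ B {\bf 324} (1994) 217.
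\bibitem{fk} V.~S.~Fadin and V.~A.~Khoze, JETP Lett.\ {\bf 46} (1987) 525; for the
S-wave see also V.~S.~Fadin, V.~A.~Khoze, A.~D.~Martin and W.~J.~Stirling,
hep-ph/9507422.
\bibitem{dlmf} NIST Digital Library of Mathematical Functions, Eqs.~13.2.9, 13.14.3
and 13.16.5.
\bibitem{bjr} M.~Beneke, B.~Jantzen and P.~Ruiz-Femen\'{\i}a, Nucl.\ Phys.\ B {\bf 840}
(2010) 186.
\bibitem{pp} A.~A.~Penin and J.~H.~Piclum, JHEP {\bf 01} (2012) 034, arXiv:1110.1970.
\bibitem{rf} P.~Ruiz-Femen\'{\i}a, arXiv:1402.1123.
\end{thebibliography}

\end{document}
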